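\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathsf E}}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The limits of the method of mixtures}
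\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of mixtures, or PAC-Bayesian method, bounds the norm of a random vector by averaging scalar exponential inequalities against a prior. It gives dimension-free martingale inequalities for the Euclidean norm, and it is natural to ask whether a well-chosen prior can do the same for other smooth norms, or recover the logarithmic dimension dependence of the matrix Azuma inequality. We show that it cannot, and determine what the best prior achieves. The starting point is an exact duality, which identifies the optimal mixture bound with a worst-case tail probability and, up to a universal factor, with the cost of encoding the dual ball without bias. It follows that the method is dimension-free in a Banach space if and only if the space is isomorphic to a Hilbert space. The optimal bound has order $\sqrt{\log n}$ in $\ell_p^n$ for fixed $p>2$, order $n^{(p-2)/(4(p-1))}$ for the Schatten $p$-norm of $n\times n$ matrices, and order $n^{1/4}$ for the spectral norm. Among smooth norms in dimension $d$ the worst-case loss is $d^{1/4}$, up to a logarithmic factor. By contrast, when the variance is known in advance, a single prior matches generic chaining for every norm.
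\end{abstract}

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^d$, and suppose we wish to bound $\|S\|$ for a random vector $S$. Often one knows a random positive semidefinite matrix $V$ such that
\begin{equation}\label{eq_canonical}
\E\exp\Big(\ip{\theta}{S}-\tfrac12\ip{\theta}{V\theta}\Big)\le 1\quad\text{for all }\theta\in\R^d .
\end{equation}
This is the \emph{canonical assumption} of \citet{dKL04,dKL09}. It holds, for instance, when $S=\sum_iX_i$ is a sum of conditionally symmetric martingale differences and $V=\sum_iX_iX_i^\top$ \citep{dlP99}. The \emph{method of mixtures} integrates \eqref{eq_canonical} against a prior on $\theta$ and then applies Markov's inequality. It goes back to \citet{Rob70}, and it underlies the confidence sets used for linear bandits \citep{APS11} and for sequential inference \citep{HRMS21}. When the mixture is bounded below using the Gibbs variational formula, the same argument is called the PAC-Bayesian or variational method; see \citet{Oli16,CG17,CWR23,Zhi24}.

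For the Euclidean norm, a Gaussian prior shows that $\|S\|$ is of order one whenever $\sum_i\|X_i\|^2\le1$, in any dimension. Comparable inequalities are known for other norms, but their proofs are of a different kind. Call a norm \emph{$D$-smooth} if
\begin{equation}\label{eq_smooth}
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2\quad\text{for all }x,y .
\end{equation}
For such norms \citet{Pin94} bounds $\|S\|$ by a multiple of $D$. This covers $\ell_p$ and the Schatten $p$-norms for $p\ge2$, with $D=\sqrt{p-1}$. For the spectral norm of $n\times n$ matrices, trace inequalities give the order $\sqrt{\log n}$ \citep{Tro12,HRMS20}. The best bound for this norm that we know to have been obtained from a mixture has order $n^{1/4}$. It is a special case of a tensor inequality of \citet{Ade25}, which sharpens work of \citet{Lat06} and \citet{BGJLR24}.

Is this gap caused by the priors that have been tried, or by the method? The question does not seem to have been answered, even for $\ell_p$. A negative answer must rule out all priors at once.

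In this paper we answer it. We define the \emph{mixture radius} of a normed space as the best bound on $\|S\|$ that any prior yields at a given confidence level. We prove that it is also the best bound that can be deduced from \eqref{eq_canonical} by any argument. At level $1/2$, its order of magnitude is as follows.
\begin{center}
\begin{tabular}{lcc}
Norm & Best mixture bound & Martingale inequality\\ \hline
Euclidean & $1$ & $1$\\
$\ell_p^n$, fixed $2<p<\infty$ & $\sqrt{\log n}$ & $\sqrt p$\\
Schatten $p$, $2\le p<\infty$ & $n^{(p-2)/(4(p-1))}$ & $\sqrt p$\\
Spectral & $n^{1/4}$ & $\sqrt{\log n}$
\end{tabular}
\end{center}
More generally, the mixture radius stays bounded over the finite-dimensional subspaces of a Banach space exactly when that space is isomorphic to a Hilbert space. The obstruction is that the prior must be chosen before $V$ is observed. When $V$ is deterministic, we show that some prior is optimal up to a universal constant, whatever the norm. These results concern a method of proof; the martingale inequalities in the last column use more than \eqref{eq_canonical}.

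The closest antecedent of our duality theorem is due to \citet[Section~4]{LRR25}. They use polarity between constraints and probability measures to show that every e-variable for a one-sided scalar sub-$\psi$ hypothesis is dominated by a mixture of exponentials. We need the analogous statement for vectors with a random variance, but only for events, and we prove it by a direct separation argument. Several of our estimates have counterparts in communication complexity, which we point out in Remark~\ref{R_communication}. \citet{LM20} prove a different limitation of PAC-Bayesian bounds, concerning the learning of threshold classifiers.

\paragraph{Paper outline.}
Section~\ref{S_duality} proves the duality, Theorem~\ref{T_duality}, and defines the mixture radius. Section~\ref{S_encodings} gives a variational description of this radius, Theorem~\ref{T_encoding}. Sections~\ref{S_hilbert}--\ref{S_smooth} treat three classes of norms. The main results are the characterization of Hilbert spaces in Theorem~\ref{T_hilbert}, the rate for Schatten norms in Theorem~\ref{T_schatten}, and the worst case over smooth norms in Theorem~\ref{T_smooth}. Section~\ref{S_deterministic} deals with deterministic variance, and Section~\ref{S_bets} applies the lower bounds to tests built from bets. Section~\ref{S_summary} lists open problems. Appendix~\ref{S_appendix} states the known results that we use.

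\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_*$ for the norm dual to $\|\cdot\|$. The cone of positive semidefinite $d\times d$ matrices is $\Scal_+$, and for $v\in\Scal_+$ we put $v(\theta)=\ip{\theta}{v\theta}$. The matrix $xx^\top$ is also written $x\otimes x$. Relative entropy is denoted by $\KL$, and $p'=p/(p-1)$ is the exponent conjugate to $p$. For a level $\alpha\in(0,1)$ we always write $a=\log(1/\alpha)$.

\section{Canonical pairs and mixtures}\label{S_duality}

For $\theta,s\in\R^d$, $v\in\Scal_+$, and a finite nonnegative measure $\pi$ on $\R^d$, define
\[
e_\theta(s,v)=\exp\big(\ip{\theta}{s}-v(\theta)/2\big),\qquad M_\pi(s,v)=\int e_\theta(s,v)\,\pi(d\theta).
\]

\begin{definition}
A \emph{canonical pair} is a random element $(S,V)$ of $\R^d\times\Scal_+$ such that $\E\,e_\theta(S,V)\le1$ for all $\theta\in\R^d$.
\end{definition}

If $M_\pi\ge1$ on a set $A$, then by Tonelli's theorem every canonical pair lies in $A$ with probability at most $\pi(\R^d)$. This is the method of mixtures. The first result says that no better bound is available.

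\begin{theorem}\label{T_duality}
For every nonempty compact set $A\subset\R^d\times\Scal_+$,
\[
\sup\big\{\P((S,V)\in A)\colon (S,V)\text{ canonical}\big\}=\inf\big\{\pi(\R^d)\colon M_\pi\ge1\text{ on }A\big\}.
\]
The infimum is unchanged if $\pi$ is required to have finite support.
\end{theorem}

\begin{proof}
Let $c$ be the infimum over finitely supported measures. Taking $\pi=\delta_0$ shows that $c\le1$. It suffices to find, for each $\beta\in(0,c)$, a canonical pair that lies in $A$ with probability at least $\beta$.

We first claim that some probability measure $\mu$ on $A$ satisfies
\begin{equation}\label{eq_dual_measure}
\int e_\theta\,d\mu\le1/c\quad\text{for all }\theta\in\R^d .
\end{equation}
Each of these constraints is weakly closed, and the probability measures on $A$ form a compact set. It is therefore enough to satisfy the constraints for $\theta$ in a finite set $F$. If this were impossible, the compact convex set of vectors $(\int e_\theta\,d\mu)_{\theta\in F}$ would be strictly separated from $(-\infty,1/c]^F$. This would give a probability measure $\pi$ on $F$ with $\min_AM_\pi>1/c$, contrary to the definition of $c$.

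We now complete $\beta\mu$ to a canonical law. Choose $s_0$ so that $\beta\int s\,d\mu+(1-\beta)s_0=0$. Consider the law $\beta\mu+(1-\beta)\delta_{(s_0,KI)}$, with $K$ to be chosen, and let $f(\theta)$ be the expectation of $e_\theta$ under it. Fix $L>0$ with $e^{1-L/2}\le1-\beta/c$, and take $K\ge\max\{2L,|s_0|^2\}$.

If $K|\theta|^2>2L$, then
\[
\ip{\theta}{s_0}-K|\theta|^2/2\le|s_0|^2/K-K|\theta|^2/4\le1-L/2,
\]
and \eqref{eq_dual_measure} gives $f(\theta)\le1$. If $K|\theta|^2\le2L$, then $|\theta|\le1$. The first marginal of our law is bounded, centered, and independent of $K$. Its moment generating function is thus at most $1+B|\theta|^2$ on the unit ball, for some $B$ not depending on $K$. Using $1-e^{-x}\ge xe^{-L}$ on $[0,L]$, we get
\[
f(\theta)\le1+B|\theta|^2-(1-\beta)e^{-|s_0|-L}K|\theta|^2/2 .
\]
This is at most one when $K$ is large.
\end{proof}

Now fix a norm and a nonempty compact convex set $\Vcal\subset\Scal_+$ of possible variances.

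\begin{definition}\label{D_radius}
For $r>0$, let $P(r)$ be the supremum of $\P(\|S\|\ge r,\ V\in\Vcal)$ over all canonical pairs. The \emph{mixture radius} at level $\alpha$ is
\[
r(\alpha)=\inf\{r>0\colon P(r)\le\alpha\}.
\]
For a normed space $E=(\R^d,\|\cdot\|)$, we write $r_E(\alpha)$ for the mixture radius associated with
\[
\Vcal_E=\conv\{x\otimes x\colon\|x\|\le1\}.
\]
\end{definition}

The set $\Vcal_E$ consists of the matrices $\sum_ix_i\otimes x_i$ with $\sum_i\|x_i\|^2\le1$, so it expresses the hypothesis of Pinelis's inequality. Note that $r_E$ is unaffected by linear changes of coordinates. The next corollary justifies the terminology and supplies our tool for lower bounds. Put
\[
A_r=\{(s,v)\colon\|s\|=r,\ v\in\Vcal\},\qquad \sigma_*^2=\max\{v(u)\colon v\in\Vcal,\ \|u\|_*\le1\}.
\]
For $\Vcal=\Vcal_E$ we have $\sigma_*=1$.

\begin{corollary}\label{C_radius}
\begin{enumerate}
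\item\label{C_radius_1} $P(r)=\inf\{\pi(\R^d)\colon M_\pi\ge1\text{ on }A_r\}$, and finitely supported measures suffice.
\item\label{C_radius_2} Suppose that $\mu$ is a probability measure on $\{\|s\|\ge r\}\times\Vcal$ with $\int e_\theta\,d\mu\le B$ for all $\theta$. Then $P(tr)\ge B^{-t^2}$ for all $t\in(0,1]$.
\item\label{C_radius_3} $r(\alpha)\ge\sigma_*\sqrt{2a}$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{C_radius_1}: We may restrict to measures of mass at most one, and for these $M_\pi(0,v)\le1$. Since $M_\pi$ is convex in $s$, the inequality $M_\pi\ge1$ then extends from $A_r$ to $\{\|s\|\ge r\}\times\Vcal$. Now apply Theorem~\ref{T_duality} to $A_r$.

\ref{C_radius_2}: We have $e_\theta(ts,v)=e_{\theta/t}(s,v)^{t^2}$, so Jensen's inequality yields $\int e_\theta(ts,v)\,d\mu\le B^{t^2}$. If $M_\pi\ge1$ on $\{\|s\|\ge tr\}\times\Vcal$, integration gives $1\le B^{t^2}\pi(\R^d)$. The claim follows from the proof of \ref{C_radius_1}.

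\ref{C_radius_3}: Assume that $\sigma_*>0$, and let $u,v$ attain it. For $b>0$ put $s=b\,vu/\sigma_*$. Then $\|s\|\ge b\sigma_*$, and $e_\theta(s,v)\le e^{b^2/2}$ by the Cauchy--Schwarz inequality. Apply \ref{C_radius_2} to the point mass at $(s,v)$, and let $b\uparrow\sqrt{2a}$.
\end{proof}

\begin{remark}
The prior may depend on the norm, on $\Vcal$, and on $\alpha$. It may not depend on the realized value of $V$. Since we work with $M_\pi$ itself, lower bounds on $r(\alpha)$ cover every way of estimating the mixture, including posteriors that depend on both $S$ and $V$.
\end{remark}

\section{Encodings of the dual ball}\label{S_encodings}

In practice a mixture is bounded below by exhibiting a posterior for each direction. We show that this step costs no more than a universal factor.

\begin{definition}
Let $H\ge0$ and $\sigma>0$. An \emph{$(H,\sigma)$-encoding} consists of probability measures $\pi$ and $\rho_u$ on $\R^d$, indexed by $\|u\|_*\le1$, such that
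\[
\int\theta\,\rho_u(d\theta)=u,\qquad\KL(\rho_u\,\|\,\pi)\le H,\qquad\int v(\theta)\,\rho_u(d\theta)\le\sigma^2\ \text{ for all }v\in\Vcal .
\]
\end{definition}

For $\Vcal=\Vcal_E$, the last condition says that $\int\ip{\theta}{x}^2d\rho_u\le\sigma^2\|x\|^2$ for all $x$.

\begin{theorem}\label{T_encoding}
\begin{enumerate}
\item\label{T_encoding_1} If an $(H,\sigma)$-encoding exists, then $r(\alpha)\le\sigma\sqrt{2(H+a)}$ for all $\alpha\in(0,1)$.
\item\label{T_encoding_2} If $\alpha\le1/2$ and $r>r(\alpha)$, there is an $(H,\sigma)$-encoding with finitely supported prior, $H=2a$, and $\sigma^2=5r^2/a$.
\end{enumerate}
In particular, for $\alpha\le1/2$ the infimum of $\sigma\sqrt{2(H+a)}$ over all encodings lies between $r(\alpha)$ and $6r(\alpha)$.
\end{theorem}

\begin{proof}
\ref{T_encoding_1}: This is the usual PAC-Bayesian argument. Put $\lambda=\sqrt{2(H+a)}/\sigma$, and let $\pi_\lambda$ be the image of $\pi$ under $\theta\mapsto\lambda\theta$. Given $s$, choose $u$ in the dual ball with $\ip{u}{s}=\|s\|$. For $v\in\Vcal$, the Gibbs inequality \eqref{eq_gibbs} gives
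\[
\log M_{\pi_\lambda}(s,v)\ge\lambda\|s\|-\lambda^2\sigma^2/2-H .
\]
The right-hand side is at least $a$ when $\|s\|\ge\sigma\sqrt{2(H+a)}$.

\ref{T_encoding_2}: Put $b=0.9a$. Since $P(r)\le\alpha<e^{-b}$, Corollary~\ref{C_radius} yields a finitely supported probability measure $\pi_0$ with $M_{\pi_0}\ge e^b$ on $A_r$. Define
\[
\pi=\tfrac12(\pi_0+\delta_0),\qquad\Lambda(s)=\min_{v\in\Vcal}\log M_\pi(s,v).
\]
The function $\log M_{\pi_0}(\cdot,v)$ is convex and nonpositive at the origin, so it is at least $b\|s\|/r$ for $\|s\|\ge r$. Moreover, $M_\pi\ge\max\{1,M_{\pi_0}\}/2$. Hence
\begin{equation}\label{eq_Lambda_lower}
\Lambda(s)\ge b\|s\|/r-b-\log2\quad\text{for all }s .
\end{equation}

For a probability measure $\rho$ on the support of $\pi$, let $m(\rho)$ be its mean and put
\[
J(\rho)=\KL(\rho\,\|\,\pi)+\frac12\max_{v\in\Vcal}\int v(\theta)\,\rho(d\theta).
\]
By the Gibbs formula and the finite-dimensional minimax theorem,
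\[
\Lambda(s)=\max_\rho\{\ip{m(\rho)}{s}-J(\rho)\}.
\]
Thus $\Lambda$ is the conjugate of the closed convex function $m\mapsto\min\{J(\rho)\colon m(\rho)=m\}$. By biconjugation and \eqref{eq_Lambda_lower}, this function is at most $b+\log2\le1.9a$ whenever $\|m\|_*\le b/r$.

For each $u$ in the dual ball there is therefore a measure $\rho$ with mean $bu/r$ and $J(\rho)\le1.9a$. Dilate $\pi$ and all these measures by $r/b$. The relative entropies remain at most $2a$, and the second moments are at most $3.8a\,r^2/b^2\le5r^2/a$.
\end{proof}

\begin{remark}\label{R_communication}
An encoding is a one-way protocol for estimating $\ip{u}{x}$. One party holds $u$ and transmits a sample $\theta$ from $\rho_u$, and the other holds $x$ and outputs $\ip{\theta}{x}$. From this point of view, the truncation in the proof of Theorem~\ref{T_hilbert} is an information-theoretic version of the factorization-norm bound of \citet{LS09}. The $\sqrt n$ units of information in Theorem~\ref{T_schatten} for $p=\infty$ correspond to the protocol of \citet{Raz99} for the vector-in-subspace problem, and to the one-way lower bound of \citet{GKKRW07}. Our proofs do not use these results.
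\end{remark}

\section{A characterization of Hilbert spaces}\label{S_hilbert}

Let $\delta_E$ denote the Banach--Mazur distance from $E$ to the Euclidean space of the same dimension.

\begin{theorem}\label{T_hilbert}
For every finite-dimensional normed space $E$ and every $\alpha\le1/2$,
\[
\tfrac16\sqrt{\log\delta_E}\le r_E(\alpha)\le\sqrt{(1+\delta_E^2)(1+2a)} .
\]
\end{theorem}

\begin{proof}
For the upper bound, choose coordinates in which $|x|\le\|x\|\le\delta_E|x|$, so that $|u|\le\delta_E\|u\|_*$. The measures $\pi=N(0,\delta_E^2I)$ and $\rho_u=N(u,\delta_E^2I)$ form an encoding with $H=1/2$ and $\sigma^2=1+\delta_E^2$.

For the lower bound we may take $\alpha=1/2$. Fix $r>r_E(1/2)$, and note that $r>\sqrt{2\log2}$ by Corollary~\ref{C_radius}. Take the encoding from Theorem~\ref{T_encoding}, for which $H=2\log2$ and $\sigma^2=5r^2/\log2$.

We first improve the prior. Consider the probability measures $\rho$ on the support of $\pi$ such that $\int\ip{\theta}{x}^2d\rho\le\sigma^2\|x\|^2$ for all $x$. They form a compact convex set containing every $\rho_u$. Let $\bar\pi$ minimize $\KL(\cdot\,\|\,\pi)$ over this set. By \eqref{eq_csiszar}, $\KL(\rho_u\,\|\,\bar\pi)\le H$ for every $u$. Moreover, the Euclidean seminorm
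\[
q(x)=\Big(\int\ip{\theta}{x}^2\,\bar\pi(d\theta)\Big)^{1/2}
\]
satisfies $q(x)\le\sigma\|x\|$.

Now let $\|x\|=1$, choose $u$ in the dual ball with $\ip{u}{x}=1$, and put $f=d\rho_u/d\bar\pi$. Since $t\log t\ge-1/e$, we have $\rho_u(f>K)\log K\le H+1/e$ for $K>1$. Splitting the integral according to whether $f\le K$, and applying the Cauchy--Schwarz inequality to each part, we get
\[
1=\int\ip{\theta}{x}\,\rho_u(d\theta)\le\sqrt K\,q(x)+\sigma\sqrt{\frac{H+1/e}{\log K}} .
\]
With $\log K=4\sigma^2(H+1/e)$, this gives $q(x)\ge1/(2\sqrt K)$. Consequently
\[
\log\delta_E\le\log(2\sigma)+2\sigma^2(H+1/e)\le2r^2+26r^2 .
\]
Let $r\downarrow r_E(1/2)$.
\end{proof}

\begin{corollary}\label{C_banach}
A real Banach space is isomorphic to a Hilbert space if and only if $r_E(1/2)$ is bounded over its finite-dimensional subspaces $E$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T_hilbert}, boundedness of $r_E(1/2)$ is equivalent to boundedness of $\delta_E$. The latter characterizes the spaces isomorphic to a Hilbert space \citep{Joi66}.
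\end{proof}

The following two examples show that neither bound in Theorem~\ref{T_hilbert} can be improved beyond a constant factor at level $1/2$.

\begin{example}
Let $E=\ell_1^n$, so that $\delta_E=\sqrt n$. Let $S$ be uniform on $\{\pm n^{-1/2}\}^n$, and let $V=I/n\in\Vcal_E$. This pair is canonical, and $\|S\|_1=\sqrt n$. Hence $r_E(\alpha)\ge\delta_E$ for every $\alpha$.
\end{example}

\begin{example}\label{ex_lp}
Let $E=\ell_p^n$ with $2\le p\le\infty$, so that $\delta_E=n^{1/2-1/p}$. For $\alpha\le1/2$ we have
\[
\max\Big\{\tfrac16\sqrt{(1/2-1/p)\log n},\ \sqrt{2a}\Big\}\le r_E(\alpha)\le2\sqrt{\log(8n/\alpha)} .
\]
The lower bound comes from Theorem~\ref{T_hilbert} and Corollary~\ref{C_radius}. For the upper bound we sample one coordinate, as in Maurey's empirical method. Let $\pi$ give mass $1/2$ to the origin and mass $2^{-j}/(8n)$ to each of $\pm2^je_i$, for $j\ge0$ and $i\le n$.

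Suppose that $\|u\|_{p'}\le1$. For $u_i\ne0$, let $t_i$ be the smallest power of two with $t_i\ge|u_i|^{1-p'}$. Let $\rho_u$ give mass $|u_i|/t_i\le|u_i|^{p'}$ to $\operatorname{sign}(u_i)t_ie_i$, and put the remaining mass at the origin. Then $\rho_u$ has mean $u$, and $d\rho_u/d\pi\le8n$. By H\"older's inequality,
\[
\int\ip{\theta}{x}^2d\rho_u\le2\sum_i|u_i|^{2-p'}x_i^2\le2\|x\|_p^2 .
\]
Theorem~\ref{T_encoding} now applies with $H=\log(8n)$ and $\sigma^2=2$.
\end{example}

Thus for fixed $p>2$ the best prior gives the order $\sqrt{\log(n/\alpha)}$. This is no better than a union bound over $n$ coordinates, although the martingale inequality in $\ell_p^n$ does not involve $n$ when $p<\infty$.

\section{Schatten norms}\label{S_schatten}

Let $n\ge2$ and $2\le p\le\infty$. In this section $E$ is the space of real symmetric $n\times n$ matrices, with inner product $\ip{X}{Y}=\tr(XY)$ and the Schatten norm $\|\cdot\|_p$. Besides $\Vcal_E$, we consider the variance condition of the noncommutative Khintchine and matrix Azuma inequalities,
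\[
\Wcal_p=\Big\{\sum_iX_i\otimes X_i\colon\Big\|\sum_iX_i^2\Big\|_{p/2}\le1\Big\}.
\]
The matrix $\sum_iX_i^2$ is a linear function of $\sum_iX_i\otimes X_i$ and has the same trace. So $\Wcal_p$ is compact and convex. It contains $\Vcal_E$ by the triangle inequality. Put
\[
m=n^{1-2/p},\qquad k=m^{p'/2}=n^{(p-2)/(2(p-1))},
\]
where $k=\sqrt n$ if $p=\infty$.

\begin{theorem}\label{T_schatten}
For both $\Vcal=\Vcal_E$ and $\Vcal=\Wcal_p$, and every $\alpha\in(0,1)$,
\[
\max\big\{\sqrt k/8,\ \sqrt{2a}\big\}\le r(\alpha)\le\sqrt{11(k+2a)} .
\]
Moreover, there is a canonical pair for which $V\in\Vcal_E$ and $\|S\|_p\ge\sqrt k/8$ hold with probability one.
\end{theorem}

Before the proof, we describe the pair. The matrix $S$ is a multiple of a centered random projection, and $V$ has two parts. One is isotropic, and controls $e_\theta$ when $\theta$ is small. The other points along $S$, and prevents a large $\theta$ from gaining much on the rare occasions when it is aligned with $S$.

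\begin{proof}[Proof of the lower bound]
By Corollary~\ref{C_radius}, it suffices to construct the pair.

We start with the isotropic part. Let $Y$ be, with probability $1/2$, a diagonal matrix of independent signs. Otherwise, choose a uniformly random matching of $\lfloor n/2\rfloor$ edges on $\{1,\dots,n\}$, and let $Y$ be its adjacency matrix with an independent sign on each edge. Then $\|Y\|_p\le n^{1/p}$. Each edge belongs to the matching with probability at least $1/n$, so $\E\ip{\theta}{Y}^2\ge\|\theta\|_2^2/n$. Thus $v_0=n^{-2/p}\,\E[Y\otimes Y]$ belongs to $\Vcal_E$ and satisfies
\[
v_0(\theta)\ge m\|\theta\|_2^2/n^2 .
\]

Let $j=\lfloor k\rfloor$, so that $1\le j\le n/2$ and $j^{2-2/p}\le m$. Let $\Pi$ be a uniformly random orthogonal projection of rank $j$, and put
\[
X=j^{-1/p}\big(\Pi-(j/n)I\big).
\]
Computing the eigenvalues shows that $1/2\le\|X\|_p\le1$. With $b=\sqrt{j/8}$, define
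\[
S=bX,\qquad V=\tfrac12(X\otimes X+v_0).
\]
Then $V\in\Vcal_E$ and $\|S\|_p\ge\sqrt{j/32}\ge\sqrt k/8$. Writing $\xi=\ip{\theta}{X}$, we have
\begin{equation}\label{eq_schatten_exponent}
e_\theta(S,V)\le\exp\Big(b\xi-\frac{\xi^2}{4}-\frac{m\|\theta\|_2^2}{4n^2}\Big).
\end{equation}
Put $\lambda=bj^{-1/p}$. We distinguish two cases.

Suppose first that $\lambda\|\theta\|_2>n/4$. Then $b\xi-\xi^2/4\le b^2=j/8$, while
\[
\frac{m\|\theta\|_2^2}{4n^2}>\frac{m}{64\lambda^2}=\frac{m\,j^{2/p}}{8j}\ge\frac j8 .
\]
So the right-hand side of \eqref{eq_schatten_exponent} is at most one.

Suppose now that $\lambda\|\theta\|_2\le n/4$. Let $\theta_0$ be the traceless part of $\theta$, so that $b\xi=\lambda\ip{\theta_0}{\Pi}$. Realize $\Pi$ as the projection onto the range of a standard Gaussian $n\times j$ matrix $\Gamma$. Rotation invariance gives $\E[\Gamma\Gamma^\top\mid\Pi]=n\Pi$. A standard Gaussian $g$ satisfies $\E e^{x(g^2-1)}\le e^{2x^2}$ for $|x|\le1/4$. Using Jensen's inequality and diagonalizing $\theta_0$, we obtain
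\[
\E e^{b\xi}\le\E\exp\Big(\frac\lambda n\ip{\theta_0}{\Gamma\Gamma^\top}\Big)
\le\exp\Big(\frac{2j\lambda^2\|\theta\|_2^2}{n^2}\Big)
\le\exp\Big(\frac{m\|\theta\|_2^2}{4n^2}\Big).
\]
Together with \eqref{eq_schatten_exponent}, this shows that $\E\,e_\theta(S,V)\le1$.
\end{proof}

\begin{proof}[Proof of the upper bound]
It suffices to treat $\Wcal_p$. Put $\tau=m^{-1/2}\le1$ and
\[
\theta=\tau(z_+z_+^\top-z_-z_-^\top),
\]
where $z_+,z_-\in\R^n$ are independent. Let $\pi$ be the law of $\theta$ when $z_\pm$ are standard Gaussian. Given $\|u\|_{p'}\le1$, write $u=u_+-u_-$ for its decomposition into positive and negative parts, and $|u|=u_++u_-$. Let $\rho_u$ be the law of $\theta$ when $z_\pm\sim N(0,I+u_\pm/\tau)$. Its mean is $u$.

Let $x_1,\dots,x_n$ be the eigenvalues of $|u|/\tau$. We have $x-\log(1+x)\le\min\{x,x^2\}\le x^{p'}$ for $x\ge0$, so data processing gives
\[
\KL(\rho_u\,\|\,\pi)\le\frac12\sum_i\big(x_i-\log(1+x_i)\big)\le\frac{\tau^{-p'}}2=\frac k2 .
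\]

Next, let $v=\sum_iX_i\otimes X_i\in\Wcal_p$ and $Q=\sum_iX_i^2$. By H\"older's inequality,
\begin{equation}\label{eq_holder}
\tr Q\le m,\qquad\tr(Q|u|^\gamma)\le1\quad\text{for all }\gamma\ge2-p' .
\end{equation}
The Cauchy--Schwarz inequality in an eigenbasis of $u$ gives $\ip{u}{X_i}^2\le\tr(|u|^{2-p'}X_i^2)$. Hence $\sum_i\ip{u}{X_i}^2\le1$. The variance of a Gaussian quadratic form is explicit, and yields
\[
\Var_{\rho_u}\ip{\theta}{X_i}=2\sum_\pm\Big(\tau^2\tr X_i^2+2\tau\tr(X_i^2u_\pm)+\tr(X_iu_\pm X_iu_\pm)\Big).
\]
The last trace is at most $\tr(X_i^2u_\pm^2)$. Summing over $i$ and using \eqref{eq_holder}, we get
\[
\int v(\theta)\,\rho_u(d\theta)\le1+4\tau^2\tr Q+4\tau\tr(Q|u|)+2\tr(Qu^2)\le11 .
\]
Apply Theorem~\ref{T_encoding} with $H=k/2$ and $\sigma^2=11$.
\end{proof}

\begin{remark}
For $p=\infty$, the order $n^{1/4}$ in the upper bound agrees with \citet{Ade25}, who also uses Gaussian smoothing of rank-one directions. The lower bound shows that no prior chosen independently of the summands improves on it.
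\end{remark}

\section{The worst case among smooth norms}\label{S_smooth}

The space in Theorem~\ref{T_schatten} has dimension $d$ of order $n^2$, so the largest radius found there is of order $d^{1/8}$. General smooth norms can be worse.

\begin{theorem}\label{T_smooth}
\begin{enumerate}
\item\label{T_smooth_1} Every $D$-smooth space $E$ of dimension $d$ satisfies
\[
r_E(\alpha)\le\sqrt{(1+D^2)(2\sqrt d+1+2a)} .
\]
\item\label{T_smooth_2} There is a universal constant $c>0$ such that, for every $d$, some $d$-dimensional space $E$ is $D$-smooth with $D=4\sqrt{\max\{2,\log d\}}$ and satisfies $r_E(1/2)\ge c\,d^{1/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T_smooth}, part~\ref{T_smooth_1}]
Let $\pi$ have density proportional to $e^{-\|\theta\|_*^2/2}$, and let $\rho_u$ be its translate by $u$. By homogeneity, $\int\|\theta\|_*^2\,d\pi=d$. Therefore
\[
\KL(\rho_u\,\|\,\pi)=\frac12\int\big(\|\theta+u\|_*^2-\|\theta\|_*^2\big)\,d\pi\le\sqrt d+\frac12 .
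\]
For $\|x\|\le1$, inequality \eqref{eq_dual_smooth} shows that $\theta\mapsto\|\theta\|_*^2-D^{-2}\ip{\theta}{x}^2$ is convex. Hence $\ip{\theta}{x}$ has variance at most $D^2$ under $\pi$; see Appendix~\ref{S_app_convexity}. Since $\pi$ is symmetric, we have an encoding with $\sigma^2=1+D^2$.
\end{proof}

The second part uses a family of vectors of which only a few can correlate with any given direction. We write $y_j^*$ for the $j$th largest of the numbers $|y_1|,\dots,|y_N|$.

\begin{lemma}\label{L_frame}
There is a universal constant $C_0\ge1$ with the following property. For all $d,N\ge1$ there are $w_1,\dots,w_N\in\{\pm d^{-1/2}\}^d$ such that, for every $x\in\R^d$, the numbers $y_i=\ip{x}{w_i}$ satisfy
\[
(y_j^*)^2\le C_0|x|^2\Big(\frac1j+\frac{\log(eN/j)}{d}\Big),\qquad j=1,\dots,N .
\]
\end{lemma}

\begin{proof}
Choose the signs independently. Apply \eqref{eq_sign_matrix}, with $t^2=3j\log(eN/j)$, to each matrix formed by $j$ of the vectors $\sqrt d\,w_i$. There are at most $(eN/j)^j$ such matrices, so the total probability of failure is at most $2\sum_{j\ge1}e^{-2j}<1$. When there is no failure, $j(y_j^*)^2\le C^2|x|^2(\sqrt d+\sqrt j+t)^2/d$ for all $j$ and $x$.
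\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_smooth}, part~\ref{T_smooth_2}]
Take $N=\lfloor e^{\sqrt d}\rfloor$ and the vectors from Lemma~\ref{L_frame}. Put $z_i(x)=d^{1/4}\ip{x}{w_i}$, $K=2\sqrt{3C_0}$, and $q=\max\{2,\log d\}$. Since $\log(eN)\le2\sqrt d$, the lemma shows that
\begin{equation}\label{eq_few}
\#\{i\colon|z_i(x)|>K|x|/2\}\le\sqrt d\quad\text{for all }x .
\end{equation}
Define
\[
\|x\|^2=\min_{\lambda\ge K|x|}\Big\{\lambda^2+\big\|\big((|z_i(x)|-\lambda)_+\big)_{i\le N}\big\|_q^2\Big\}.
\]
The square root of the objective is jointly convex and positively homogeneous in $(x,\lambda)$, and the constraint defines a convex cone. Hence $\|\cdot\|$ is a norm. It satisfies
\begin{equation}\label{eq_norm_bounds}
\max\big\{K|x|,\ \|z(x)\|_\infty/\sqrt2\big\}\le\|x\|\le\max\big\{K|x|,\ \|z(x)\|_\infty\big\}.
\end{equation}

We first check smoothness. Fix $x\ne0$, let $\lambda$ be optimal for $x$, and let $J=\{i\colon|z_i(x)|>\lambda/2\}$. By \eqref{eq_few}, $(\#J)^{1/q}\le e^{1/2}$. Let $c_i$ be the point of $[-1,1]$ nearest to $z_i(x)/\lambda$. For $y\in\R^d$ put
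\[
\lambda_\pm=\big(\lambda^2-K^2|x|^2+K^2|x\pm y|^2\big)^{1/2},\qquad\eta=K^2\ip{x}{y}/\lambda .
\]
Then $\lambda_\pm$ is feasible for $x\pm y$, and $\lambda_+^2+\lambda_-^2=2\lambda^2+2K^2|y|^2$. Also $|\eta|\le K|y|$, and $\lambda_\pm\ge\lambda\pm\eta$ by convexity.

Suppose that $y$ is so small that $\|z(y)\|_\infty+|\eta|\le\lambda/2$. For $i\notin J$ we then have $|z_i(x\pm y)|\le\lambda_\pm$. For $i\in J$ we have
\[
(|z_i(x\pm y)|-\lambda_\pm)_+\le|f_i\pm g_i|,\qquad f_i=z_i(x)-\lambda c_i,\quad g_i=z_i(y)-\eta c_i .
\]
Regard $f$ and $g$ as vectors indexed by $J$. Then $\lambda^2+\|f\|_q^2=\|x\|^2$, and \eqref{eq_norm_bounds} gives $\|g\|_q\le e^{1/2}(\sqrt2+1)\|y\|\le4\|y\|$. Since $\ell_q$ is $\sqrt{q-1}$-smooth,
\[
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2K^2|y|^2+2(q-1)\|g\|_q^2\le2\|x\|^2+32q\|y\|^2 .
\]
Thus, for linearly independent $x$ and $y$, the continuous function $t\mapsto\|x+ty\|^2-16q\,t^2\|y\|^2$ has nonpositive second differences at every point for all sufficiently small steps. It is therefore concave, which proves \eqref{eq_smooth} with $D=4\sqrt q$. For dependent $x$ and $y$, \eqref{eq_smooth} is immediate.

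We now bound the radius. Put $X_i=d^{-1/4}w_i$. By \eqref{eq_norm_bounds}, $1/\sqrt2\le\|X_i\|\le K$, and the coordinate vectors have norm at most $K$. With $b^2=\sqrt d/(4C_0)$, define
\[
s_i=\frac bKX_i,\qquad v_i=\frac{X_i\otimes X_i+I/d}{2K^2}\in\Vcal_E .
\]
Let $\mu$ be the law of $(s_i,v_i)$ for a uniformly random index $i$. For $\theta\in\R^d$ and $\xi_i=\ip{\theta}{X_i}$,
\[
\int e_{K\theta}\,d\mu\le\frac1N\sum_{j=1}^N\exp\Big(b\xi_j^*-\frac{(\xi_j^*)^2}{4}-\frac{|\theta|^2}{4d}\Big).
\]
Each term is at most $e^{b^2}\le e^{\sqrt d/4}$. So the terms with $j<d$ contribute at most $2de^{-3\sqrt d/4}\le2$. For $j\ge d$, Lemma~\ref{L_frame} gives $(\xi_j^*)^2\le2C_0|\theta|^2d^{-3/2}\log(eN/j)$. Maximizing over $|\theta|$, we get
\[
b\xi_j^*-\frac{|\theta|^2}{4d}\le2C_0b^2d^{-1/2}\log(eN/j)=\frac12\log(eN/j).
\]
These terms contribute at most $N^{-1}\sum_j(eN/j)^{1/2}\le2\sqrt e$. Hence $\int e_\theta\,d\mu\le6$ for all $\theta$. Since $6^{-1/4}>1/2$, Corollary~\ref{C_radius} with $t=1/2$ yields $r_E(1/2)\ge b/(2\sqrt2K)$.
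\end{proof}

\section{Deterministic variance}\label{S_deterministic}

All the gaps above depend on $V$ being random. In this section the norm is arbitrary and $\Vcal=\{\Sigma\}$ for a nonzero $\Sigma\in\Scal_+$. Let $G\sim N(0,\Sigma)$ and $\gamma=\E\|G\|$. Note that $\gamma\ge\sqrt{2/\pi}\,\sigma_*$.

\begin{theorem}\label{T_deterministic}
There are universal constants $c,C>0$ such that, for $\alpha\le1/2$,
\[
c\big(\gamma+\sigma_*\sqrt a\big)\le r(\alpha)\le C\big(\gamma+\sigma_*\sqrt a\big).
\]
Moreover, there is an encoding with finitely supported prior, $H\le C\gamma^2/\sigma_*^2$, and $\sigma\le C\sigma_*$.
\end{theorem}

\begin{proof}
The Gaussian Poincar\'e inequality gives $\E\|G\|^2\le\gamma^2+\sigma_*^2\le(1+\pi/2)\gamma^2$. By the Paley--Zygmund inequality, $\P(\|G\|\ge\gamma/2)\ge1/11$. Apply Corollary~\ref{C_radius} to the law of $(G,\Sigma)$ conditioned on this event, with $B=11$ and $t=1/2$. This gives $r(1/2)\ge\gamma/4$. The same corollary gives $r(\alpha)\ge\sigma_*\sqrt{2a}$, and the lower bound follows.

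For a canonical pair, put $Z_u=\ip{u}{S}\mathbf 1_{\{V=\Sigma\}}$ for $\|u\|_*\le1$. By Chernoff's bound, this process has sub-Gaussian increments for the pseudometric $\Sigma(u-u')^{1/2}$. The upper bound now follows from \eqref{eq_talagrand}.

Finally, apply Theorem~\ref{T_encoding} at the level given by $a=\max\{\log2,\gamma^2/\sigma_*^2\}$. At this level $r(\alpha)\le2C\sigma_*\sqrt a$, and the stated encoding results after enlarging $C$.
\end{proof}

\begin{remark}
Thus a single PAC-Bayesian step, with a prior adapted to $\Sigma$ and to the norm, is as strong as generic chaining for linear processes. This should be compared with \citet{AB07}, who apply PAC-Bayesian bounds at every scale of a chain. The theorem is a dual form of Talagrand's comparison theorem and relies on it. Another dual form, in terms of the convex order, is given by \citet{vH25}.
\end{remark}

\section{Mixtures of constant bets}\label{S_bets}

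The lower bounds also apply to procedures that make no reference to \eqref{eq_canonical}. Suppose we observe $x_1,\dots,x_T$ in the unit ball of $E$ and wish to test that their conditional means are zero. Given a probability measure $\pi$ on the dual ball, we may reject when the wealth
\[
W_\pi=\int\prod_{t=1}^T\big(1+\ip{\theta}{x_t}\big)\,\pi(d\theta)
\]
is at least $1/\alpha$. This is the universal portfolio approach to testing means; see \citet{OJ24} for the scalar case.

\begin{corollary}\label{C_bets}
Let $E$ have dimension $d$, let $0<r<r_E(\alpha)$, and let $T\ge\max\{4d(d+1)+8,\ 32r^2\}$. For every $\pi$ there are $x_1,\dots,x_T$ in the unit ball such that
\[
\Big\|\frac1T\sum_{t=1}^Tx_t\Big\|=\frac r{\sqrt{2T}}\qquad\text{and}\qquad W_\pi<\frac1\alpha .
\]
\end{corollary}

\begin{proof}
Let $\pi'$ be the image of $\pi$ under $\theta\mapsto\sqrt{T/2}\,\theta$. Since $P(r)>\alpha$, Corollary~\ref{C_radius} gives $(s,v)\in A_r$ with $M_{\pi'}(s,v)<1/\alpha$. By Carath\'eodory's theorem, $v=\sum_j\lambda_j\,y_j\otimes y_j$ is a convex combination of at most $d(d+1)/2+1\le T/8$ terms, with $\|y_j\|\le1$.

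Build the sequence as follows. For each $j$, include the pair $y_j,-y_j$ exactly $\lceil\lambda_jT/4\rceil$ times, which uses at most $3T/4$ terms in total. Then include $\ell=\lfloor T/4\rfloor$ copies of $\sqrt{T/2}\,s/\ell$. This vector lies in the unit ball because $\ell\ge T/8$ and $T\ge32r^2$. Set the remaining terms to zero.

The sum of the sequence is $\sqrt{T/2}\,s$. All the factors in the wealth are nonnegative, so the inequalities $1-x^2\le e^{-x^2}$ and $1+x\le e^x$ give
\[
\prod_{t=1}^T\big(1+\ip{\theta}{x_t}\big)\le\exp\big(\sqrt{T/2}\,\ip{\theta}{s}-Tv(\theta)/4\big).
\]
Hence $W_\pi\le M_{\pi'}(s,v)$.
\end{proof}

\begin{example}
For the spectral norm and large $T$, every such test accepts some data whose average has norm of order $n^{1/4}/\sqrt T$. The matrix Azuma inequality of \citet{Tro12} rejects as soon as this norm exceeds $\sqrt{8\log(2n/\alpha)/T}$.
\end{example}

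\section{Summary and open problems}\label{S_summary}

The method of mixtures extracts everything that the canonical assumption implies about tail probabilities. With a known variance, this is enough to match generic chaining. With a random variance, it gives dimension-free bounds only in spaces isomorphic to a Hilbert space, and it loses a power of the dimension for Schatten norms with $p>2$. Sharper inequalities must use more of the martingale structure, for instance by letting $\theta$ change predictably with time.

Some quantitative questions remain. The bounds in Theorem~\ref{T_smooth} differ by a factor of order $\sqrt{\log d}$, and we do not know whether the order $d^{1/4}$ is attained with $D$ bounded. Example~\ref{ex_lp} does not determine the radius of $\ell_p^n$ when $p$ tends to $2$ as $n$ grows. Finally, the prior in Theorem~\ref{T_deterministic} is obtained by duality. An explicit prior for Gaussian matrix series, depending on the coefficient matrices, would give a new proof of the noncommutative Khintchine inequality.

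\appendix

\section{Some results from information theory and convexity}\label{S_appendix}

\subsection{Relative entropy}

For probability measures $\rho,\pi$ and a $\rho$-integrable function $f$, the Gibbs inequality states that
\begin{equation}\label{eq_gibbs}
\log\int e^f\,d\pi\ge\int f\,d\rho-\KL(\rho\,\|\,\pi).
\end{equation}
If $\pi$ has finite support, equality is attained for some $\rho$.

Suppose that $\bar\pi$ minimizes $\KL(\cdot\,\|\,\pi)$ over a convex set of probability measures, and that the minimum is finite. \citet{Csi75} shows that every $\rho$ in the set satisfies
\begin{equation}\label{eq_csiszar}
\KL(\rho\,\|\,\bar\pi)+\KL(\bar\pi\,\|\,\pi)\le\KL(\rho\,\|\,\pi).
\end{equation}

\subsection{Smooth norms and log-concave measures}\label{S_app_convexity}

For $2\le q<\infty$, the $\ell_q$ and Schatten $q$-norms are $\sqrt{q-1}$-smooth. The dual of a $D$-smooth norm satisfies
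\begin{equation}\label{eq_dual_smooth}
\|u+u'\|_*^2+\|u-u'\|_*^2\ge2\|u\|_*^2+2D^{-2}\|u'\|_*^2 .
\end{equation}
See \citet{BCL94} for both facts.

Suppose that a probability measure has density proportional to $e^{-\varphi}$, and that the function $\varphi(\theta)-\ip{\theta}{x}^2/(2D^2)$ is convex, where $x\ne0$. By Pr\'ekopa's theorem, the density of $\ip{\theta}{x}$ is $e^{-t^2/(2D^2)}$ times a log-concave function. Its variance is then at most $D^2$; see \citet{BL76}.

\subsection{Sub-Gaussian processes}

If $B$ is a $j\times d$ matrix of independent uniform signs, then for a universal constant $C$ its operator norm satisfies
\begin{equation}\label{eq_sign_matrix}
\P\big(\|B\|_\infty>C(\sqrt j+\sqrt d+t)\big)\le2e^{-t^2},\qquad t>0 ;
\end{equation}
see \citet[Theorem~4.4.5]{Ver18}.

Let $(G_u)$ be a separable centered Gaussian process, with canonical pseudometric $\varrho$ and diameter $\Delta>0$. Let $(Z_u)$ be a separable process with $\P(|Z_u-Z_{u'}|>t)\le2\exp(-t^2/(2\varrho(u,u')^2))$ for all $u,u'$ and $t>0$. Generic chaining and the majorizing measure theorem give a universal constant $L$ such that
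\begin{equation}\label{eq_talagrand}
\P\Big(\sup_{u,u'}|Z_u-Z_{u'}|\ge L\,\E\sup_uG_u+Lt\Delta\Big)\le Le^{-t^2},\qquad t>0 ;
\end{equation}
see \citet[Chapter~2]{Tal14}.

\end{document}
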